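\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Essential spectral radius of Jackson networks]{Jackson networks with arbitrary routing: essential spectral radius and convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jackson networks; Essential spectral radius; Relaxation time; Laplace transform; Lyapunov functions}

\begin{document}

\begin{abstract}
We consider stable Jackson networks with any number of nodes, arbitrary routing, and one or several servers per node. We prove that their essential spectral radius is given by an explicit max-min of Laplace exponents, with one term per node. For single servers this value was known to be a lower bound, and to be exact for two nodes and for some special routings. We deduce that a network converges to equilibrium at the rate of its slowest strongly connected block. In particular, an acyclic network relaxes like its slowest node, which was known for single servers in series. For single servers with feedback, the max-min gives the true rate when one node is close to saturation, but not in light traffic.
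\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{A first look at the results}
For a stable Jackson network $(X_t)_{t\geq0}$ with $d$ nodes, transition probabilities $p_t(x,x')$ and stationary law $\pi$, we study two exponential rates. The \textit{relaxation rate} $\gamma$ is defined by
\begin{equation}\label{eq:gamma}
 p_t(0,0)=\pi(0)+e^{-\gamma t+o(t)}.
\end{equation}
The \textit{essential spectral radius}, studied for countable Markov chains by Malyshev and Spieksma \cite{MaSp95}, measures how long the process can avoid large finite sets:
\begin{equation*}
 r_e=\inf_{F\text{ finite}}\ \sup_{x,x'\notin F}\ \limsup_{t\to\infty}\PP^x(X_t=x',\ \tau_F>t)^{1/t},
\end{equation*}
where $\tau_F$ is the hitting time of $F$.

Let $\mu_i$ be the service capacity of node $i$ and $\nu_i$ its throughput. Let $G_{ii}$ be the mean number of visits to $i$ of a customer who starts there. Our main result is that, for every network,
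\begin{equation}\label{eq:kappa}
 r_e=e^{-\kappa},\qquad\text{where}\quad \kappa=\min_{1\leq i\leq d}\kappa_i,\quad
 \kappa_i=\frac{(\sqrt{\mu_i}-\sqrt{\nu_i})^2}{G_{ii}}.
\end{equation}

Ignatiouk-Robert \cite{Ig06} expressed $r_e$ through a variational problem over closed paths, and solved it for two nodes. Ignatiouk-Robert and Tibi \cite{IgTi12} proved that $r_e\geq e^{-\kappa}$ for single-server networks of any size, and derived an upper bound from an explicit family of Lyapunov functions. Their two bounds meet for several classes of networks. To our knowledge, the general case has remained open.

One motivation for \eqref{eq:kappa} is the older problem of computing $\gamma$, see \cite{BlDo86}. Blanc \cite{Bl85} treated two single servers in series, and conjectured that a longer series relaxes like its slowest node. Dieker and Warren \cite{DiWa10} proved this by means of non-crossing probabilities. For general routing, exponential convergence follows from \cite{FMMS93}, and bounds on the spectral gap are given in \cite{LoSz15,MaXi15}. We shall extend the theorem of Dieker and Warren to all acyclic networks, with any number of servers, and describe what remains of it under feedback.

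Our formula has an analogue in the work of Garbit and Raschel \cite{GaRa22} on a random walk with drift inside a pyramid. They split the probability of a late exit according to the facets, and treat each facet by its own exponential change of measure. The resulting rate is a maximum over facets of a minimum of the Laplace transform. Formula \eqref{eq:kappa} has the same structure:
\begin{equation}\label{eq:maxmin}
 -\kappa=\max_{1\leq i\leq d}\ \min_{s\geq0}\ s\Bigl(\nu_i-\frac{\mu_i}{1+sG_{ii}}\Bigr),
\end{equation}
and the function of $s$ is the Laplace exponent along a curve of tilts attached to node $i$. A reflected walk, however, may pass from one face to another forever, so a union bound over facets is no longer available. Replacing it is the main step of our proof.

\subsection*{Standing assumptions}
A network is specified by arrival rates $\lambda_i\geq0$, a substochastic routing matrix $P=(p_{ij})_{1\leq i,j\leq d}$, and service rates $\mu_i(n)$. Put $p_{i0}=1-\sum_{j=1}^dp_{ij}$ and $e_0=0$, and let $e_1,\dots,e_d$ be the standard basis. The generator on $\NN^d=\{0,1,\dots\}^d$ is
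\begin{equation*}
 Lf(x)=\sum_{i=1}^d\lambda_i\bigl(f(x+e_i)-f(x)\bigr)+\sum_{i=1}^d\mu_i(x_i)\sum_{j=0}^dp_{ij}\bigl(f(x-e_i+e_j)-f(x)\bigr).
\end{equation*}
The following hypotheses are in force everywhere.
\begin{enumerate}[label=(A\arabic*)]
\item{} [Openness] The spectral radius of $P$ is less than $1$. We set $G=(I-P)^{-1}$.
\item{} [No unused node] The row vector $\nu=\lambda G$ has positive entries.
\item{} [Servers] We have $0=\mu_i(0)<\mu_i(1)\leq\mu_i(2)\leq\cdots$, and there is an integer $c\geq1$ such that $\mu_i(n)=\mu_i$ for all $i$ and all $n\geq c$. The \textit{single-server} case is $c=1$.
\item{} [Stability] $\nu_i<\mu_i$ for all $i$.
\end{enumerate}
We use two classical facts, see \cite{Ke79}.
\begin{itemize}
\item The process is irreducible, and $\pi(x)$ is proportional to $\prod_i\nu_i^{x_i}/(\mu_i(1)\cdots\mu_i(x_i))$.
\item The adjoint $L^*$ of $L$ in $L^2(\pi)$ generates the \textit{reversed network}, which has the same service rates, arrival rates $\nu_ip_{i0}$ and routing $\nu_jp_{ji}/\nu_i$.
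\end{itemize}
The reversed network has the same numbers $\nu_i$ and $G_{ii}$, hence the same $\kappa$. The operator $L$ is bounded on $L^2(\pi)$, and we write $T_t=e^{tL}$.

For a set $C$ of nodes, $N_C$ denotes \textit{$C$ in isolation}. This network has the service rates and routing of $C$, and arrival rates $\lambda_j+\sum_{k\notin C}\nu_kp_{kj}$. Its throughputs are the $\nu_j$, $j\in C$. A \textit{block} is a strongly connected component of the graph $\{(i,j)\mid p_{ij}>0\}$. The network is \textit{acyclic} if every block is a single node; self-loops are allowed.

\subsection*{Precise statements}
Formula \eqref{eq:kappa} follows from the first two parts of our main theorem.

\begin{thm}\label{thm:ess}
Assume (A1)--(A4).
\begin{enumerate}[label=(\roman*)]
\item For every $\epsilon>0$ there are a finite set $F$ and a constant $C$ such that
\[
 \PP^x(\tau_F>t)\leq C\pi(x)^{-1/2}e^{-(\kappa-\epsilon)t}\qquad\text{for all $x$ and $t$.}
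\]
\item For every finite set $F$ there is a state $x$ with $\PP^x(X_t=x,\ \tau_F>t)\geq e^{-\kappa t-o(t)}$.
\item For $t>0$, the operator $T_t$ on $L^2(\pi)$ has essential spectral radius $e^{-\kappa t}$. In the half-plane $\operatorname{Re}z>-\kappa$, the spectrum of $L$ consists of isolated eigenvalues of finite multiplicity.
\end{enumerate}
\end{thm}

\begin{rem}
For single servers, part (ii) is essentially the lower bound of \cite{IgTi12}. We include a proof because we need it for several servers and in a more precise form.
\end{rem}

\begin{thm}\label{thm:blocks}
Assume (A1)--(A4). The rate $\gamma$ in \eqref{eq:gamma} exists, satisfies $0<\gamma\leq\kappa$, and is also the exponential decay rate of $\Vert T_t-\pi\Vert_{L^2(\pi)\to L^2(\pi)}$. Moreover,
\begin{equation*}
 \gamma=\min\{\gamma(N_C)\mid C\text{ is a block}\}.
\end{equation*}
\end{thm}

Inside a block, the equality $\gamma=\kappa$ depends on the load.

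\begin{thm}\label{thm:feedback}
Consider single-server networks satisfying (A1)--(A4).
\begin{enumerate}[label=(\roman*)]
\item Fix $\lambda$, $P$ and $\mu_2,\dots,\mu_d$. There is $\epsilon>0$ such that $\gamma=\kappa=\kappa_1$ whenever $\nu_1<\mu_1<\nu_1+\epsilon$.
\item Fix $\mu$ and an irreducible $P$, with $d\geq2$. Then $\gamma<\kappa$ as soon as $\sum_i\lambda_i$ is small enough.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:acyclic}
The relaxation rate of an acyclic network is the smallest of the relaxation rates of its nodes in isolation. For single servers,
\begin{equation*}
 \gamma=\kappa=\min_i\,(1-p_{ii})(\sqrt{\mu_i}-\sqrt{\nu_i})^2.
\end{equation*}
Conversely, if $\gamma=\kappa$ for all stable single-server networks with a given routing matrix, then this routing is acyclic.
\end{cor}

We do not obtain a closed formula for $\gamma$ in a general block. When $\gamma<\kappa$, the number $-\gamma$ is one of the isolated eigenvalues of Theorem~\ref{thm:ess}, and we do not expect it to have a simple expression.

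Theorems~\ref{thm:blocks} and~\ref{thm:feedback} rely on the following form of the Krein--Rutman theorem.

\begin{thm}[Nussbaum \cite{Nu81}]\label{thm:KR}
Let $\mathcal K$ be a closed convex cone in a real Banach space, with $\mathcal K\cap(-\mathcal K)=\{0\}$ and $\mathcal K-\mathcal K$ dense. Let $T$ be a bounded operator with $T\mathcal K\subset\mathcal K$, whose essential spectral radius is smaller than its spectral radius $r$. Then $Tf=rf$ for some non-zero $f\in\mathcal K$.
\end{thm}

\section{Examples of application}

\subsection{A network with overtaking}
Take three single servers. Customers arrive at node $1$ at rate $\lambda$. They then go to node $3$, passing through node $2$ with probability $p$, and leave. Corollary~\ref{cor:acyclic} gives
\[
 \gamma=\min\bigl\{(\sqrt{\mu_1}-\sqrt\lambda)^2,\ (\sqrt{\mu_2}-\sqrt{p\lambda})^2,\ (\sqrt{\mu_3}-\sqrt\lambda)^2\bigr\}.
\]
The relevant node need not be the most loaded one. For $\lambda=1$, $p=1/100$ and $\mu=(4,1,4)$, the loads are $1/4$, $1/100$, $1/4$, and $\gamma=0.81$ is set by node $2$.

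\subsection{Two-server stations in series}
Suppose station $i$ has two servers of rate $m_i$, and the arrival rate is $\lambda<2\min_im_i$. The rate of one such station is classical, see \cite{Do81}:
\[
 \gamma_i=\begin{cases}
 (\sqrt{2m_i}-\sqrt\lambda)^2&\text{if }9\lambda\geq2m_i,\\[2pt]
 \lambda+\frac12m_i+\frac12\sqrt{m_i^2-4\lambda m_i}&\text{otherwise.}
 \end{cases}
\]
By Corollary~\ref{cor:acyclic}, the series has rate $\min_i\gamma_i$, whatever the order of the stations.

\subsection{A ring}
Customers arrive at rate $\lambda$, visit the single servers $1,\dots,d$ in this order, and start again with probability $p\in(0,1)$. Then $\nu_i=\nu=\lambda/(1-p)$ and $G_{ii}=1/(1-p)$, so
\[
 \kappa=(1-p)\min_i(\sqrt{\mu_i}-\sqrt\nu)^2.
\]
This is the relaxation rate when one $\mu_i$ approaches $\nu$ and the others stay fixed. If instead all $\mu_i=1$ and $\lambda\to0$, then $\kappa\to1-p$, while \eqref{eq:light} below gives $\gamma\leq\lambda+1-p^{1/d}$.

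\subsection{Uniform routing}
Take $d$ identical single servers with $p_{ij}=p/d$, equal arrival rates, and load $\rho=\nu/\mu$. Here $G_{ii}=1+p/(d(1-p))$ and $L$ is self-adjoint. The Rayleigh quotient of $x_1+\dots+x_d$ gives $\gamma\leq(1-p)(\mu-\nu)^2/\mu$, that is,
\[
 \gamma/\kappa\leq(1+\sqrt\rho)^2(1-p+p/d).
\]
Hence, at any load, the ratio $\gamma/\kappa$ can be arbitrarily small.

\section{Proof of Theorem \ref{thm:ess}}

\subsection{Sketch of the proof}
For each set $J$ of long queues we choose an exponential tilt $\theta^J$ which is insensitive to the state of the other queues. On $J$, we take it equal to one fixed vector $\theta^*$, whose $i$th coordinate comes from the minimum for node $i$ in \eqref{eq:maxmin}. Lemma~\ref{lem:face} shows that the Laplace exponent of every $\theta^J$ is at most $-\kappa$. Since the tilts agree on the long queues, they can be glued into one Lyapunov function with an arbitrarily small loss (Lemma~\ref{lem:glue}). For the lower bound, we tilt so that the worst node has zero drift, and check that the other nodes remain stable (Lemma~\ref{lem:lower}).

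\subsection{One tilt for each face}
For $\theta\in\RR^d$, let $H_x(\theta)$ be the value at $x$ of $e^{-\langle\theta,\cdot\rangle}Le^{\langle\theta,\cdot\rangle}$. It is a convex function of $\theta$. Introduce the column vectors $y=(e^{\theta_i}-1)_i$ and $w=(I-P)y$. Since $\lambda=\nu(I-P)$,
\begin{equation}\label{eq:H}
 H_x(\theta)=\sum_{i=1}^dw_i\Bigl(\nu_i-\frac{\mu_i(x_i)}{1+y_i}\Bigr).
\end{equation}
A node with $w_i=0$ does not contribute, whatever its queue length. Tilts with this property are a standard tool in the large deviation analysis of these networks, see \cite{Ig00,IgTi12}. The choice $w=se_i$ gives the function in \eqref{eq:maxmin}.

Set
\[
 y_i^*=\sqrt{\mu_i/\nu_i}-1>0,\qquad\theta_i^*=\log(1+y_i^*),\qquad\Theta=\max_i\theta_i^*,
\]
so that $\kappa_i=\nu_i(y_i^*)^2/G_{ii}$. For a set $J$ of nodes, let $y^J_k$ be the mean value of $y^*$ at the first node of $J$ visited by a customer starting from $k$. The starting node counts as a visit, and the value is $0$ if $J$ is never visited. Thus $y^J=y^*$ on $J$, and $(I-P)y^J=0$ outside $J$. Put $\theta^J_k=\log(1+y_k^J)\in[0,\Theta]$.

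\begin{lem}\label{lem:face}
Let $J\neq\emptyset$, and let $x_i\geq c$ for all $i\in J$. Then
\[
 H_x(\theta^J)\leq-\min_{i\in J}\kappa_i,
\]
with equality if $J$ is a single node.
\end{lem}

\begin{proof}
We observe the route of a customer only when it is in $J$. For $i,j\in J$, let $\bar p_{ij}$ be the probability that the next visit to $J$ after $i$ takes place at $j$, and let $\bar p_{i0}=1-\sum_{j\in J}\bar p_{ij}$. Let $\bar\lambda_j$ be the arrival rate of customers whose first visit to $J$ is at $j$. Counting visits gives $\nu_j=\bar\lambda_j+\sum_{i\in J}\nu_i\bar p_{ij}$ for $j\in J$. Summing over $j$,
\[
 \Phi(J):=\sum_{j\in J}\bar\lambda_j=\sum_{i\in J}\nu_i\bar p_{i0}.
\]
The number $\Phi(J)$ is the arrival rate of customers who visit $J$ at least once. It is therefore non-decreasing in $J$, and $\Phi(\{i\})=\nu_i/G_{ii}$.

For $i\in J$ we have $\mu_i/(1+y_i^*)=\nu_i(1+y_i^*)$ and $(Py^J)_i=\sum_{j\in J}\bar p_{ij}y_j^*$. Hence \eqref{eq:H} becomes
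\begin{align}
 -H_x(\theta^J)&=\sum_{i\in J}\nu_iy_i^*\Bigl(y_i^*-\sum_{j\in J}\bar p_{ij}y_j^*\Bigr)\notag\\
 &=\frac12\sum_{i,j\in J}\nu_i\bar p_{ij}(y_i^*-y_j^*)^2+\frac12\sum_{i\in J}(\bar\lambda_i+\nu_i\bar p_{i0})(y_i^*)^2.\label{eq:dirichlet}
\end{align}
Choose $k\in J$ with $y_k^*$ minimal. The right-hand side is at least
\[
 \Phi(J)(y_k^*)^2\geq\Phi(\{k\})(y_k^*)^2=\kappa_k.
\]
Both inequalities are equalities when $J=\{k\}$.
\end{proof}

\subsection{Gluing the tilts}
Patching affine functions near the faces is a familiar device for networks, see \cite{FMMS93,DuWa09}. We do it by averaging over the threshold that separates long queues from short ones. A similar averaging is used in $N$-body scattering \cite{Gr90}.

\begin{lem}\label{lem:glue}
For every $\epsilon>0$ there are a finite set $F$ and a function $V\geq1$ such that $V\pi^{1/2}$ lies between two positive constants and
\[
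 LV\leq-(\kappa-\epsilon)V\quad\text{outside }F.
\]
\end{lem}

\begin{proof}
Let $M>c$, and let $m$ be the probability measure $ds/(s\log(M/c))$ on $[c,M]$. With $J_s(x)=\{j\mid x_j>s\}$, define
\[
 \bar\theta(x)=\int\theta^{J_s(x)}\,m(ds),\qquad U(x)=\langle\bar\theta(x),x\rangle,\qquad V=e^U.
\]
If $x_j>M$, then $\bar\theta_j(x)=\theta_j^*$. Thus $|U(x)-\langle\theta^*,x\rangle|\leq d\Theta M$. By (A3), $\pi(x)$ is comparable to $e^{-2\langle\theta^*,x\rangle}$, which proves the claim on $V\pi^{1/2}$.

Let $x\to x'$ be a transition of the network. Then
\[
 U(x')-U(x)=\langle\bar\theta(x),x'-x\rangle+\int\bigl\langle\theta^{J_s(x')}-\theta^{J_s(x)},x'\bigr\rangle\,m(ds).
\]
At most two coordinates change, each by one unit. So the integrand vanishes outside a set of Lebesgue measure at most $2$. The two tilts agree on $J_s(x)\cap J_s(x')$, and every other coordinate satisfies $x'_k\leq s+1\leq2s$. The integrand is therefore bounded by $2d\Theta s$, and the integral by
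\[
 \eta=\frac{4d\Theta}{\log(M/c)}.
\]
The total jump rate is at most $R=\sum_i(\lambda_i+\mu_i)$, and $\langle\bar\theta(x),x'-x\rangle\leq\Theta$. It follows that
\[
 \frac{LV(x)}{V(x)}\leq H_x(\bar\theta(x))+Re^\Theta(e^\eta-1).
\]
Take $F=\{0,\dots,\lfloor M\rfloor\}^d$. For $x\notin F$ and $s\in[c,M]$, the set $J_s(x)$ is non-empty and its queues are longer than $c$. By Jensen's inequality and Lemma~\ref{lem:face},
\[
 H_x(\bar\theta(x))\leq\int H_x(\theta^{J_s(x)})\,m(ds)\leq-\kappa.
\]
It remains to choose $M$ so large that $Re^\Theta(e^\eta-1)\leq\epsilon$.
\end{proof}

\subsection{Change of measure at the worst node}

\begin{lem}\label{lem:lower}
Let $i$ satisfy $\kappa_i=\kappa$, let $K\geq c$ be an integer, and let $x=Ke_i$. Then
\[
 \PP^x\bigl(X_t=x,\ X^i_s\geq K\text{ for all }s\leq t\bigr)\geq e^{-\kappa t-o(t)}.
\]
\end{lem}

\begin{proof}
Let $A=\diag(\nu)(I-P)$ and $\Gamma=A^{-1}$, so that $\Gamma_{jk}=G_{jk}/\nu_k$ and $\kappa_j=(y_j^*)^2/\Gamma_{jj}$. When $J$ is the set of all nodes, the algebraic identity in \eqref{eq:dirichlet} holds with any vector $y$ in place of $y^*$, and it expresses $y^{\top}Ay$ as a sum of squares. Since every node leads to the exit, this sum vanishes only for $y=0$. Thus $A+A^\top$ is positive definite, and so is $\Gamma+\Gamma^\top=\Gamma(A+A^\top)\Gamma^\top$. In particular,
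\begin{equation}\label{eq:CS}
 \Gamma_{ij}+\Gamma_{ji}<2\sqrt{\Gamma_{ii}\Gamma_{jj}},\qquad j\neq i.
\end{equation}

Take $\theta=\theta^{\{i\}}$, and set $z_0=1$,
\[
 z_j=e^{\theta_j}=1+y_i^*\frac{\Gamma_{ji}}{\Gamma_{ii}},\qquad
 n_j=\nu_j\Bigl(1+y_i^*\frac{\Gamma_{ij}}{\Gamma_{ii}}\Bigr),\qquad w_i=\frac{y_i^*}{G_{ii}}.
\]
Then $n_i=\nu_iz_i=\mu_i/z_i$ and $n(I-P)=\lambda+\nu_iw_ie_i$. Let $\widetilde\PP$ be the law of the process in which node $i$ always works at rate $\mu_i$, its coordinate ranging over $\mathbb Z$, and in which the rate of each jump $v$ is multiplied by $e^{\langle\theta,v\rangle}$. By the equality case of Lemma~\ref{lem:face}, on paths that remain in $E=\{x'\mid x'_i\geq K\}$ up to time $T$,
\begin{equation}\label{eq:girsanov}
 d\PP=e^{-\kappa T-\langle\theta,X_T-X_0\rangle}\,d\widetilde\PP.
\end{equation}

\textit{The other nodes are stable.} Under $\widetilde\PP$, the nodes $j\neq i$ form a Jackson network. It has service rates $\mu_j(\cdot)$, routing $p_{jk}z_k/z_j$ and arrival rates $z_j(\lambda_j+n_ip_{ij})$. Its throughputs are therefore $n_jz_j$. By the inequality of arithmetic and geometric means, \eqref{eq:CS}, and $\kappa_i\leq\kappa_j$,
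\[
 n_jz_j\leq\nu_j\Bigl(1+y_i^*\frac{\Gamma_{ij}+\Gamma_{ji}}{2\Gamma_{ii}}\Bigr)^2
 <\nu_j\bigl(1+\sqrt{\kappa_i\Gamma_{jj}}\bigr)^2\leq\nu_j(1+y_j^*)^2=\mu_j.
\]

\textit{Node $i$ has zero drift.} When that network is stationary, the coordinate $X^i$ increases at mean rate
\[
 z_i\Bigl(\lambda_i+\sum_{k\neq i}n_kp_{ki}\Bigr)=z_i\bigl(n_i(1-p_{ii})-\nu_iw_i\bigr),
\]
and decreases at rate
\[
 n_i\sum_{0\leq k\leq d,\ k\neq i}p_{ik}z_k=n_i\bigl(z_i(1-p_{ii})-w_i\bigr).
\]
These two numbers are equal. By the ergodic theorem, $X^i_s-X^i_0=o(s)$ almost surely under $\widetilde\PP$.

\textit{Conclusion.} Fix $\epsilon\in(0,1/2)$, and put $x'=x+\lceil\epsilon t\rceil e_i$ and $T=(1-2\epsilon)t$. Starting from $x'$, the event
\[
 \sup_{s\leq T}|X^i_s-x'_i|<\epsilon t,\qquad\sum_{j\neq i}X_T^j\leq\epsilon t
\]
has $\widetilde\PP$-probability tending to $1$. By \eqref{eq:girsanov}, its $\PP$-probability is at least $\frac12e^{-\kappa T-2\Theta\epsilon t}$ for large $t$.

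It remains to go from $x$ to $x'$, and from $X_T$ back to $x$, in time $\epsilon t$ each and within $E$. One customer can be added to or removed from a given node by at most $d$ transitions, along a self-avoiding route. So each of the two passages can be made by a prescribed sequence of $k=O(\epsilon t)$ transitions in $E$. Their rates exceed a fixed $q>0$. The probability of performing exactly this sequence is at least
\[
 e^{-R\epsilon t}\frac{(q\epsilon t)^k}{k!}\geq e^{-C\epsilon t},
\]
where $C$ does not depend on $\epsilon$. We multiply the three estimates and let $\epsilon\to0$.
\end{proof}

\subsection{End of the proof}
Part (ii) is Lemma~\ref{lem:lower}, with $K$ so large that $F\subset\{x\mid x_i<K\}$.

Fix $\epsilon>0$. Apply Lemma~\ref{lem:glue} to the network and to the reversed network, obtaining functions $V$, $V^*$ and a common finite set $F$. For $b$ large enough, $L'=L-b\ind_F$ satisfies
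\[
 L'V\leq-(\kappa-\epsilon)V,\qquad(L')^*V^*\leq-(\kappa-\epsilon)V^*
\]
on the whole of $\NN^d$. The semigroup $T'_t=e^{tL'}$, with kernel $p'_t$, describes the network killed at rate $b$ on $F$. We get $T'_tV\leq e^{-(\kappa-\epsilon)t}V$, and likewise for the adjoint. Since $\PP^x(\tau_F>t)\leq T'_tV(x)$, part (i) follows.

These two inequalities also show that the matrix $\pi(x)^{1/2}p'_t(x,x')\pi(x')^{-1/2}$ has all its row sums and column sums bounded by $Ce^{-(\kappa-\epsilon)t}$. By Schur's test,
\[
 \Vert T'_t\Vert_{L^2(\pi)\to L^2(\pi)}\leq Ce^{-(\kappa-\epsilon)t}.
\]
Now $L-L'$ has finite rank, so $T_t-T'_t=b\int_0^tT_s\ind_FT'_{t-s}\,ds$ is compact. As $\epsilon$ is arbitrary, the essential spectral radius of $T_t$ is at most $e^{-\kappa t}$. The resolvent of $L'$ is analytic for $\operatorname{Re}z>-(\kappa-\epsilon)$, so the statement on the spectrum of $L$ follows from the analytic Fredholm theorem.

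For the converse inequality, let $F$ be any finite set and take $x$ as in (ii). Then
\[
 \Vert\ind_{F^c}T_t\ind_{F^c}\Vert^k\geq\PP^x(X_{kt}=x,\ \tau_F>kt)\quad\text{for all }k\geq1,
\]
so $\Vert\ind_{F^c}T_t\ind_{F^c}\Vert\geq e^{-\kappa t}$. If $B$ is compact, then $\Vert\ind_{F^c}B\ind_{F^c}\Vert\to0$ as $F\uparrow\NN^d$. Hence $\Vert T_t-B\Vert\geq e^{-\kappa t}$ for all $t>0$ and all compact $B$. This proves (iii).\qed

\section{Proofs of Theorems \ref{thm:blocks} and \ref{thm:feedback}}

\subsection{A monotone eigenfunction}
For the moment, \textit{define} $\gamma$ by $\Vert T_t-\pi\Vert=e^{-\gamma t+o(t)}$. This rate exists by submultiplicativity, and $\gamma\leq\kappa$ by Theorem~\ref{thm:ess}(iii). We identify it with the rate in \eqref{eq:gamma} in the next subsection.

Write $\nabla_if(x)=f(x+e_i)-f(x)$, and let $L_0^2$ be the space of real centred functions in $L^2(\pi)$. Consider the closed convex cone
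\[
 \mathcal K=\{f\in L_0^2\mid(I-P)\nabla f(x)\geq0\text{ for all }x\}.
\]
For $f\in\mathcal K$ we have $\nabla f=G\chi$ with $\chi\geq0$. Since $G_{ik}\geq G_{ij}G_{jk}/G_{jj}$, this implies
\begin{equation}\label{eq:grad}
 \nabla_if\geq\frac{G_{ij}}{G_{jj}}\nabla_jf\geq0\qquad\text{for all }i,j.
\end{equation}
In particular $\mathcal K\cap(-\mathcal K)=\{0\}$. We check in Appendix~\ref{sec:cone} that $T_t\mathcal K\subset\mathcal K$ and that $\mathcal K-\mathcal K$ is dense in $L^2_0$.

\begin{lem}\label{lem:eigen}
If $\gamma<\kappa$, there is a non-zero $f\in\mathcal K$ with $Lf=-\gamma f$. In all cases, $\gamma>0$.
\end{lem}

\begin{proof}
On $L_0^2$, the operator $T_1$ has spectral radius $e^{-\gamma}$ and essential spectral radius $e^{-\kappa}$. Theorem~\ref{thm:KR} gives a non-zero $f_0\in\mathcal K$ with $T_1f_0=e^{-\gamma}f_0$. The function $f=\int_0^1e^{\gamma s}T_sf_0\,ds$ belongs to $\mathcal K$ and satisfies $T_tf=e^{-\gamma t}f$ for all $t$. It is non-constant, because $T_sf_0$ is non-decreasing for all $s$ and non-constant for small $s$. Finally, $\gamma=0$ would yield a non-constant invariant function in $L^2(\pi)$, contradicting ergodicity.
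\end{proof}

\subsection{The return probability}
Let $\delta(t)=p_t(0,0)-\pi(0)$. Clearly $\delta(t)\leq\Vert T_t-\pi\Vert$, so only a lower bound is needed.

We use the standard monotone coupling. The network started from $x+e_j$ is realized as the network $X$ started from $x$, together with one extra customer who does not affect $X$. At node $k$, this customer is served at rate $\mu_k(X^k+1)-\mu_k(X^k)\geq0$. It follows that $p_t(x,0)$ is non-increasing in $x$. Since $\delta(t)=\sum_x\pi(x)(p_t(0,0)-p_t(x,0))$, we obtain
\begin{equation}\label{eq:extra}
 \delta(t)\geq\pi(e_j)\,\PP^0\bigl(X_t=0,\text{ the extra customer started at $j$ is present at time }t\bigr).
\end{equation}

Suppose first that $\gamma=\kappa$, and take $j$ with $\kappa_j=\kappa$. Ask that $X_1=ce_j$, that $X$ realize the event of Lemma~\ref{lem:lower} with $K=c$ during $[1,t-1]$, and that $X_t=0$. The extra customer is not served while $X^j\geq c$. Given such a path, it therefore remains at $j$ with probability at least $e^{-2\mu_j}$. Thus $\delta(t)\geq e^{-\kappa t-o(t)}$.

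Suppose now that $\gamma<\kappa$, and let $h_t=p_t(0,\cdot)/\pi=T_t^*h_0$. By the coupling for the reversed network, $h_t$ is non-increasing. Hence
\[
 \Vert h_t-1\Vert_{L^1(\pi)}\leq2(h_t(0)-1)=2\delta(t)/\pi(0).
\]
The eigenfunction $f$ of Lemma~\ref{lem:eigen} satisfies $f(0)<0$ and $\pi((h_t-1)f)=e^{-\gamma t}f(0)$. So $\Vert h_t-1\Vert_{L^2(\pi)}\geq c_1e^{-\gamma t}$ for some $c_1>0$.

Fix $\gamma'\in(\gamma,\kappa)$. By Theorem~\ref{thm:ess}(iii) for $L^*$, we can write $h_t-1=a_t+b_t$, where $a_t$ lies in a fixed finite-dimensional space and $\Vert b_t\Vert_{L^2(\pi)}=O(e^{-\gamma't})$. The $L^1$ and $L^2$ norms are equivalent on that space. Therefore $\delta(t)\geq c_2e^{-\gamma t}$ for large $t$, with $c_2>0$. This proves \eqref{eq:gamma}.

\subsection{Reduction to blocks}
If there are several blocks, split the nodes into two non-empty sets $C$ and $D$, with no routing from $D$ to $C$. By induction, it suffices to show that
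\[
 \gamma=\min\{\gamma(N_C),\gamma(N_D)\}.
\]
Let $L_C$ and $L_D$ be the generators of $N_C$ and $N_D$. On functions of $x_C$, the operator $L$ acts as $L_C$. In the reversed network there is no routing from $C$ to $D$, and on functions of $x_D$ the operator $L^*$ acts as $L_D^*$. These two facts give $\gamma\leq\gamma(N_C)$ and $\gamma\leq\gamma(N_D)$. Taking adjoints in the second one, we obtain a form of Burke's theorem:
\begin{equation}\label{eq:burke}
 \pi(Lf\mid x_D)=L_D\,\pi(f\mid x_D),\qquad f\in L^2(\pi).
\end{equation}

A route from a node back to itself stays in one block, so $\kappa=\min\{\kappa(N_C),\kappa(N_D)\}$. If $\gamma=\kappa$, the reverse inequality follows from $\gamma(N_C)\leq\kappa(N_C)$ and $\gamma(N_D)\leq\kappa(N_D)$.

If $\gamma<\kappa$, take $f$ as in Lemma~\ref{lem:eigen}. If $f$ depends only on $x_C$, then $\gamma(N_C)\leq\gamma$. Otherwise, for some $j\in D$, the non-negative function $\nabla_jf$ is not identically zero. As $\pi$ is a product measure with full support, $\pi(f\mid x_D)$ is then non-constant. By \eqref{eq:burke} it is an eigenfunction of $L_D$ with eigenvalue $-\gamma$, so $\gamma(N_D)\leq\gamma$. Theorem~\ref{thm:blocks} is proved.\qed

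\subsection{One node near saturation}
We prove Theorem~\ref{thm:feedback}(i). As $\mu_1\downarrow\nu_1$, we have $\kappa_1\to0$. The other $\kappa_j$, and the rates of the blocks not containing node $1$, are positive and do not depend on $\mu_1$. By Theorem~\ref{thm:blocks}, we may assume that there is only one block and that $\kappa=\kappa_1$. Suppose that $\gamma<\kappa_1$, and let $f$ be given by Lemma~\ref{lem:eigen}.

\textit{Choice of a tilt.} For $u\geq0$, put $n_j=\nu_j+uG_{1j}$. These are the throughputs when $\lambda_1$ is increased by $u$. The function
\[
 u\mapsto u(\mu_1-n_1)/n_1
\]
increases from $0$ to $\kappa_1$ as $n_1$ goes from $\nu_1$ to $\sqrt{\mu_1\nu_1}$. Fix $u$ in this range at which it equals $\gamma$. Note that $u\to0$ as $\mu_1\downarrow\nu_1$. So, for $\mu_1$ close enough to $\nu_1$, we have $n_j<\sqrt{\mu_j\nu_j}$ for all $j$.

Let $\rho_j=\nu_j/\mu_j$ and $\rho'_j=n_j/\mu_j$, and let $\pi'$ be the product of geometric laws with ratios $\rho'_j$. Then $\pi'/\pi\in L^2(\pi)$, so $f\in L^1(\pi')$. Since $\pi'$ is stationary for $L+u\nabla_1$, we have $\gamma\pi'(f)=u\,\pi'(\nabla_1f)$. Summation by parts in $x_1$ gives
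\[
 \pi'(f)=\pi'(f\mid x_1=0)+\frac{n_1}{\mu_1-n_1}\,\pi'(\nabla_1f).
\]
By our choice of $u$, these two identities imply
\begin{equation}\label{eq:zero}
 \pi'(f\mid x_1=0)=0.
\end{equation}
We show that this is impossible: emptying node $1$ lowers $f$ by more than the change from $\pi$ to $\pi'$ can restore.

\textit{Comparison.} Let $\bar f(x)=\sum_{k\geq0}(1-\rho_1)\rho_1^kf(x+ke_1)$ and $q=\min_jG_{1j}/G_{jj}>0$. By \eqref{eq:grad}, for every $j$,
\[
 \bar f-f=\frac{\rho_1}{1-\rho_1}\nabla_1\bar f\geq\frac{\rho_1q}{1-\rho_1}\nabla_j\bar f.
\]
Equivalently,
\[
 \bar f(x)\geq(1-s)f(x)+s\bar f(x+e_j),\qquad\text{where }s=\frac{\rho_1q}{1-\rho_1+\rho_1q}.
\]
Iterating, and using that $f$ is non-decreasing and $\bar f\geq f$, we find
\begin{equation}\label{eq:compare}
 \bar f(x)-f(x)\geq s^{|a|}\bigl(f(x+a)-f(x)\bigr),\qquad a\in\NN^d,
\end{equation}
where $|a|=\sum_ja_j$.

Let $\xi$ have law $\pi(\cdot\mid x_1=0)$. Let $\zeta$ be independent of $\xi$, with $\zeta_1=0$ and independent coordinates $\zeta_j$, $j\geq2$, whose generating functions are
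\[
 \EE v^{\zeta_j}=\frac{(1-\rho'_j)(1-\rho_jv)}{(1-\rho_j)(1-\rho'_jv)}.
\]
These are probability generating functions because $\rho'_j\geq\rho_j$, and $\xi+\zeta$ has law $\pi'(\cdot\mid x_1=0)$. Set
\[
 \Delta=\EE\bigl(\bar f(\xi)-f(\xi)\bigr)=\frac{\rho_1}{1-\rho_1}\pi(\nabla_1f).
\]
This number is positive by \eqref{eq:grad}, as $f$ is non-constant. We have $\EE\bar f(\xi)=\pi(f)=0$, and $\EE f(\xi+\zeta)=0$ by \eqref{eq:zero}. Hence \eqref{eq:compare} yields
\[
 \Delta=\EE\bigl(f(\xi+\zeta)-f(\xi)\bigr)\leq\Delta\,\EE\bigl(s^{-|\zeta|};\ \zeta\neq0\bigr).
\]
As $\mu_1\downarrow\nu_1$, we have $s\to1$ and $\rho'_j\to\rho_j<1$ for $j\geq2$, uniformly in the admissible values of $u$. So $\EE s^{-|\zeta|}$ and $\PP(\zeta=0)$ both tend to $1$, and the last expectation tends to $0$. This is a contradiction for $\mu_1$ close to $\nu_1$.\qed

\subsection{Light traffic}
We prove Theorem~\ref{thm:feedback}(ii). Let $1/\sigma$ be the Perron eigenvalue of $G\diag(\mu)^{-1}$. This matrix has positive entries and size at least $2$, so $1/\sigma$ exceeds each of its diagonal entries. That is, $\sigma<\min_i\mu_i/G_{ii}$.

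A customer alone in the network moves with generator $-\diag(\mu)(I-P)$. This matrix has a positive eigenvector with eigenvalue $-\sigma$. Started at a node $j$ where the eigenvector is largest, the customer is still present at time $t$ with probability at least $e^{-\sigma t}$. Restricting \eqref{eq:extra} to the event that nobody arrives before time $t$, we get
\begin{equation}\label{eq:light}
 \gamma\leq\sigma+\sum_i\lambda_i.
\end{equation}
Since $\kappa\to\min_i\mu_i/G_{ii}>\sigma$ as $\lambda\to0$, the claim follows.\qed

\begin{proof}[Proof of Corollary~\ref{cor:acyclic}]
The first assertion is a special case of Theorem~\ref{thm:blocks}. A single server in isolation is an $M/M/1$ queue with rates $(1-p_{ii})\nu_i$ and $(1-p_{ii})\mu_i$. Its relaxation rate is $(1-p_{ii})(\sqrt{\mu_i}-\sqrt{\nu_i})^2$, see \cite{Do81}. This equals $\kappa_i$, since $G_{ii}=1/(1-p_{ii})$ in an acyclic network.

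Conversely, let $C$ be a block with at least two nodes. Take $\mu_i=1$ on $C$, small positive arrival rates, and service rates outside $C$ so large that $\kappa=\kappa(N_C)$. Theorems~\ref{thm:blocks} and~\ref{thm:feedback}(ii) give $\gamma\leq\gamma(N_C)<\kappa(N_C)=\kappa$.
\end{proof}

\appendix
\section{Properties of the cone $\mathcal K$}\label{sec:cone}

For $x_i\geq1$, let $S_if(x)=\sum_{j=0}^dp_{ij}f(x-e_i+e_j)$ be the mean of $f$ after one service at node $i$. The inequalities defining $\mathcal K$ can be written as
\begin{equation}\label{eq:service}
 S_if(x)\leq f(x)\qquad\text{for all $i$ and all $x$ with }x_i\geq1.
\end{equation}
Their preservation is a variant of the usual stochastic monotonicity of Jackson networks.

\begin{lem}
We have $T_t\mathcal K\subset\mathcal K$ for all $t\geq0$, and $\mathcal K-\mathcal K$ is dense in $L_0^2$.
\end{lem}

\begin{proof}
For $1\leq l\leq c$, set $B_{k,l}f(x)=S_kf(x)$ if $x_k\geq l$, and $B_{k,l}f(x)=f(x)$ otherwise. With $R=\sum_i(\lambda_i+\mu_i)$, the operator $I+L/R$ is a convex combination of the shifts $f\mapsto f(\cdot+e_k)$, with weights $\lambda_k/R$, and of the $B_{k,l}$, with weights $(\mu_k(l)-\mu_k(l-1))/R$. The shifts preserve \eqref{eq:service}.

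Let $f$ satisfy \eqref{eq:service}, let $B=B_{k,l}$, and let $x_i\geq1$. Note that $Bf\leq f$. If $k=i$ or $x_k<l$, then $Bf(x)$ is either $S_if(x)$ or $f(x)$, so
\[
 S_iBf(x)\leq S_if(x)\leq Bf(x).
\]
If $k\neq i$ and $x_k\geq l$, a service at one of the nodes $i,k$ does not shorten the queue at the other. Hence
\[
 S_iBf(x)=S_iS_kf(x)=S_kS_if(x)\leq S_kf(x)=Bf(x).
\]
Thus $I+L/R$ preserves $\mathcal K$, and so does $T_t=e^{-Rt}\exp(Rt(I+L/R))$.

For the density, let $\ell(x)=\sum_{i,j}x_iG_{ij}$. It belongs to $L^2(\pi)$, and all coordinates of $(I-P)\nabla\ell$ equal $1$. If $f$ has finite support and $b$ is large, then $f+b\ell$ and $b\ell$, once centred, both belong to $\mathcal K$. Hence $f-\pi(f)\in\mathcal K-\mathcal K$, and such functions are dense in $L_0^2$.
\end{proof}

\end{document}
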